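\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{An Elementary Proof that Squared-Exponential Kernels on Function Spaces are Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wynne and Duncan that the kernel $\exp(-\frac12\norm{T(x)-T(y)}^2)$ is characteristic whenever $T$ is a continuous injection of a Polish space into a real, separable Hilbert space. On $\bbR^n$, the parallelogram law shows that a measure annihilated by a Gaussian kernel is also annihilated by the Gaussian kernel of half the variance, and hence by an approximate identity. Pythagoras' theorem carries this over to Hilbert space. The proof uses no Fourier or Laplace transform, no power series or analytic continuation, and no theorem on images of Borel sets.
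\end{abstract}

\section{Introduction}\label{sec:introduction}

A kernel two-sample test compares two distributions through the distance between their mean embeddings, the Maximum Mean Discrepancy (MMD) \cite{Gretton}. It can detect every alternative only if distinct distributions have distinct embeddings, in which case the kernel is called \emph{characteristic}. The Gaussian kernel has this property on $\bbR^n$ \cite{Sriperumbudur} and on compact subsets of a separable Hilbert space \cite{Christmann}. Neither result covers the usual models of functional data, such as Gaussian processes. The theorem on which Wynne and Duncan base their test for such data \cite[Theorem 4]{WD} does cover them. It says that the Gaussian kernel is characteristic on the whole Hilbert space, and remains so after composition with any continuous injection $T$ from a Polish space.

We know of three earlier proofs. Wynne and Duncan use the Minlos--Sazonov theorem to find an ellipsoid on which two characteristic functionals stay apart. They bound its mass from below, uniformly along a sequence of Gaussian measures, and they treat $T$ with the Lusin--Souslin theorem. Guella \cite[Theorems 3.2 and 4.2]{Guella}, who covers signed measures, expands the kernel in monomials in infinitely many variables. He propagates the vanishing of the resulting moments to narrower Gaussian weights and concludes with an $L^1$ version of the Stone--Weierstrass theorem.

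The simplest of the three is due to Ziegel, Ginsbourger and D\"umbgen \cite[Theorem 3.1]{ZGD}, and also covers signed measures. They reweight the measure by $e^{-\norm{y}^2/2}$, which turns its embedding into a moment generating function. They then project to $\bbR^n$, quote the uniqueness theorem for multivariate moment generating functions, and let $n\to\infty$. For injective maps they invoke Purves' theorem on bimeasurability. The quoted uniqueness theorem contains the finite dimensional case of the problem, and its usual proof combines analytic continuation with the uniqueness theorem for Fourier transforms.

The aim of this paper is to prove the full theorem without any of this machinery. There are three simplifications.
\begin{enumerate}
\item Uniqueness theorems for transforms are replaced by one identity, which is the parallelogram law integrated. The same identity gives the positive definiteness of the kernel.
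\item The Hilbert space case is reduced directly to the same statement on $\bbR^n$. By Pythagoras' theorem, the restriction of a Gaussian mean embedding to $\bbR^n$ is again a Gaussian mean embedding.
\item The theorems of Lusin--Souslin and Purves are replaced by the fact that $T$ maps compact sets to compact sets.
\end{enumerate}
Beyond Fubini's theorem, dominated convergence and the Cauchy--Schwarz inequality, the proof quotes only the inner regularity of finite measures on a Polish space.

What we offer is the resulting proof; the statement is not new and the individual devices are classical. The identity in the first item is the semigroup law of the heat kernel, known in kernel methods as the $L^2$ feature map of the Gaussian kernel \cite[Section 4.4]{SC}. Iterating it is the folklore argument that a self-adjoint semigroup is injective because $\langle S_tf,f\rangle=\norm{S_{t/2}f}^2$. Passing to narrower Gaussians occurs, by other means, in \cite{Guella}. The limit along finite dimensional projections is shared with \cite{ZGD}, and the weight in our reduction is the part of their weight that depends on the discarded coordinates. The use of compact sets in the third item is standard for Radon measures \cite{Schwartz}.

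Section \ref{sec:MMD} fixes notation. Section \ref{sec:kernel} states the results and explains how they fit together, and Section \ref{sec:conclusion} concludes. Complete proofs are in the Appendix.

\section{Kernels and Maximum Mean Discrepancy}\label{sec:MMD}

For a Polish space $\calX$, let $\mathcal{M}(\calX)$ denote the finite signed Borel measures and $C_b(\calX)$ the bounded, continuous real functions. We write $|\lambda|$ for the total variation of a measure $\lambda$, $T_{\#}\lambda$ for its push-forward under $T$, and $w\lambda$ for the measure with density $w$ with respect to $\lambda$.

Let $k$ be a bounded, continuous, positive definite kernel on $\calX$. The mean embedding of a Borel probability measure $P$ is the function $\Phi_kP=\int k(\cdot,x)\,dP(x)$, and $k$ is characteristic if $P\mapsto\Phi_kP$ is injective. If $\Phi_kP=\Phi_kQ$, then integrating the difference against $P-Q$ shows that
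\[
\mathrm{MMD}_k(P,Q)^2=\iint k(x,y)\,d(P-Q)(x)\,d(P-Q)(y)
\]
is zero. Hence $k$ is characteristic provided that $\iint k\,d\lambda\,d\lambda>0$ for all non-zero $\lambda\in\mathcal{M}(\calX)$.

For a finite signed Borel measure $\mu$ on $\bbR^n$ or on $\ell^2$, and for $t>0$, define a function on the same space by
\[
G_t\mu(z)=\int e^{-t\norm{z-y}^2}\,d\mu(y).
\]
It is bounded, and it is continuous by dominated convergence.

\section{Characteristic Kernels on Function Spaces}\label{sec:kernel}

\subsection{Halving the Variance in Finite Dimensions}

The following lemma is the only one we need.

\begin{lemma}\label{lem:halving}
Let $\nu\in\mathcal{M}(\bbR^n)$. For every $t>0$,
\begin{equation}\label{eq:halving}
\int_{\bbR^n}\big(G_{2t}\nu(z)\big)^2\,dz=c_t\int_{\bbR^n}G_t\nu\,d\nu,
\qquad\text{where } c_t=\int_{\bbR^n}e^{-4t\norm{z}^2}\,dz.
\end{equation}
Consequently, if $G_{1/2}\nu\equiv0$ then $\int f\,d\nu=0$ for all $f\in C_b(\bbR^n)$.
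\end{lemma}

The point of \eqref{eq:halving} is that $t$ appears on the right and $2t$ on the left. If the embedding vanishes at one bandwidth, it therefore vanishes at arbitrarily small bandwidths, and these recover the measure.

\subsection{The Squared-Exponential \texorpdfstring{$T$}{T} Kernel}

The terminology below is that of \cite{WD}.

\begin{definition}
Let $\calX$ be a Polish space and $\calY$ a real, separable Hilbert space. Call $T\colon\calX\to\calY$ admissible if it is a continuous (hence Borel) injection. The associated SE-$T$ kernel is
\[
k_T(x,y)=e^{-\frac12\norm{T(x)-T(y)}_{\calY}^2}.
\]
\end{definition}

The next result is \cite[Theorem 4]{WD}, in the stronger form for signed measures found in \cite{Guella,ZGD}.

\begin{theorem}\label{thm:main}
For every admissible $T\colon\calX\to\calY$ and every non-zero $\lambda\in\mathcal{M}(\calX)$,
\[
\iint k_T(x,y)\,d\lambda(x)\,d\lambda(y)>0.
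\]
In particular, $k_T$ is a positive definite kernel and it is characteristic.
\end{theorem}

An infinite dimensional space has no Lebesgue measure, so we apply Lemma \ref{lem:halving} on finite dimensional subspaces. Seen from such a subspace $E$, a unit mass at $y$ has the same Gaussian embedding as a mass $e^{-\operatorname{dist}(y,E)^2/2}$ at the projection of $y$ onto $E$. A measure with vanishing embedding thus gives a measure on $E$ with vanishing embedding. As $E$ grows, the projection tends to $y$ and the weight tends to one, so the original measure is recovered.

\begin{remark}
The weights lie in $(0,1]$ and the test functions are bounded, so no moments of any measure enter the proof.
\end{remark}

The result for the inverse multi-quadric kernel \cite[Corollary 1]{WD} follows by mixing over bandwidths, as in \cite{WD,ZGD}.

\begin{corollary}\label{cor:IMQ}
For every admissible $T$, the kernel $(1+\norm{T(x)-T(y)}_{\calY}^2)^{-1/2}$ is characteristic.
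\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The SE-$T$ kernel is characteristic because of two identities of Euclidean geometry. The parallelogram law shrinks the bandwidth, and Pythagoras' theorem reduces the dimension. The spectral theory of measures on Hilbert space is therefore not needed to show that the MMD behind the test of \cite{WD} separates distributions.

{\small
\begin{thebibliography}{9}

\bibitem{Christmann}
A.~Christmann and I.~Steinwart.
Universal kernels on non-standard input spaces.
\emph{Advances in Neural Information Processing Systems} 23, 406--414, 2010.

\bibitem{Dudley}
R.~M. Dudley.
\emph{Real Analysis and Probability}.
Cambridge University Press, 2002.

\bibitem{Gretton}
A.~Gretton, K.~M. Borgwardt, M.~J. Rasch, B.~Sch\"olkopf and A.~Smola.
A kernel two-sample test.
\emph{Journal of Machine Learning Research} 13, 723--773, 2012.

\bibitem{Guella}
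J.~C. Guella.
On Gaussian kernels on Hilbert spaces and kernels on hyperbolic spaces.
arXiv:2007.14697, 2020.

\bibitem{Schwartz}
L.~Schwartz.
\emph{Radon Measures on Arbitrary Topological Spaces and Cylindrical Measures}.
Oxford University Press, 1973.

\bibitem{Sriperumbudur}
B.~K. Sriperumbudur, A.~Gretton, K.~Fukumizu, B.~Sch\"olkopf and G.~R.~G. Lanckriet.
Hilbert space embeddings and metrics on probability measures.
\emph{Journal of Machine Learning Research} 11, 1517--1561, 2010.

\bibitem{SC}
I.~Steinwart and A.~Christmann.
\emph{Support Vector Machines}.
Springer, 2008.

\bibitem{WD}
G.~Wynne and A.~B. Duncan.
A kernel two-sample test for functional data.
arXiv:2008.11095, 2020.

\bibitem{ZGD}
J.~Ziegel, D.~Ginsbourger and L.~D\"umbgen.
Characteristic kernels on Hilbert spaces, Banach spaces, and on sets of measures.
\emph{Bernoulli} 30(2), 1441--1457, 2024. Cited in the version arXiv:2206.07588.

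\end{thebibliography}
}

\appendix
\section{Appendix}

\subsection{Ulam's Theorem}

We use inner regularity in the following form \cite[Theorem 7.1.4]{Dudley}.

\begin{theorem}[\textbf{Ulam}]\label{thm:ulam}
Let $\rho$ be a finite non-negative Borel measure on a Polish space. For every Borel set $A$ and every $\varepsilon>0$ there is a compact set $K\subset A$ with $\rho(A\setminus K)<\varepsilon$.
\end{theorem}

\subsection{Proofs for Section \ref{sec:kernel}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:halving}}]
The parallelogram law
\[
2\norm{z-x}^2+2\norm{z-y}^2=\norm{x-y}^2+4\norm{z-\tfrac{x+y}{2}}^2
\]
gives
\[
\int_{\bbR^n}e^{-2t\norm{z-x}^2}e^{-2t\norm{z-y}^2}\,dz=c_t\,e^{-t\norm{x-y}^2}.
\]
Integrating against $d\nu(x)\,d\nu(y)$ yields \eqref{eq:halving}. Fubini's theorem applies because the integrand is positive, the right side is bounded and $|\nu|$ is finite.

By \eqref{eq:halving} and continuity, $G_t\nu\equiv0$ implies $G_{2t}\nu\equiv0$. So if $G_{1/2}\nu\equiv0$, then $G_t\nu\equiv0$ for $t=1,2,4,\ldots$. Let $f\in C_b(\bbR^n)$ and let $t\to\infty$ along this sequence. Fubini's theorem, the substitution $z=y+u/\sqrt t$ and dominated convergence give
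\[
0=t^{n/2}\int f(z)\,G_t\nu(z)\,dz
=\iint f\Big(y+\frac{u}{\sqrt t}\Big)e^{-\norm{u}^2}\,du\,d\nu(y)
\longrightarrow\pi^{n/2}\int f\,d\nu.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Embedding $\calY$ isometrically in $\ell^2$ changes neither $k_T$ nor admissibility, so assume $\calY=\ell^2$. Let $\Pi_n$ be the orthogonal projection onto the subspace $\bbR^n$ of the first $n$ coordinates, so that $\Pi_ny\to y$ for every $y$. On $\mathcal{M}(\ell^2)$ consider the symmetric bilinear form
\[
B(\alpha,\beta)=\iint e^{-\frac12\norm{x-y}^2}\,d\alpha(x)\,d\beta(y).
\]
By dominated convergence and \eqref{eq:halving}, $B(\alpha,\alpha)=\lim_nB(\Pi_{n\#}\alpha,\Pi_{n\#}\alpha)\geq0$. With $\mu=T_{\#}\lambda$, the double integral in the theorem equals $B(\mu,\mu)$. It therefore suffices to assume $B(\mu,\mu)=0$ and deduce $\lambda=0$. Under this assumption the Cauchy--Schwarz inequality for $B$ gives
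\[
G_{1/2}\mu(z)=B(\mu,\delta_z)=0\qquad\text{for all }z\in\ell^2.
\]

Put $w_n(y)=e^{-\frac12\norm{y-\Pi_ny}^2}$ and $\nu_n=\Pi_{n\#}(w_n\mu)\in\mathcal{M}(\bbR^n)$. For $z\in\bbR^n$, Pythagoras' theorem gives
\[
G_{1/2}\nu_n(z)=\int e^{-\frac12\norm{z-\Pi_ny}^2-\frac12\norm{y-\Pi_ny}^2}\,d\mu(y)=G_{1/2}\mu(z)=0.
\]
Since $0<w_n\leq1$ and $w_n\to1$ pointwise, dominated convergence and Lemma \ref{lem:halving} show that for every $f\in C_b(\ell^2)$,
\begin{equation}\label{eq:test}
\int f\circ T\,d\lambda=\int f\,d\mu=\lim_{n\to\infty}\int f(\Pi_ny)\,w_n(y)\,d\mu(y)=\lim_{n\to\infty}\int_{\bbR^n}f\,d\nu_n=0.
\end{equation}

Let $K\subset\calX$ be compact and non-empty, and put $f_j(y)=e^{-j\operatorname{dist}(y,T(K))}$. As $T$ is continuous, $T(K)$ is compact, and as $T$ is injective, $T^{-1}(T(K))=K$. Hence $f_j\circ T$ converges boundedly to the indicator of $K$ as $j\to\infty$, and \eqref{eq:test} gives $\lambda(K)=0$. For a Borel set $A$ and a compact set $K\subset A$ we now have $|\lambda(A)|\leq|\lambda|(A\setminus K)$, which Theorem \ref{thm:ulam} makes arbitrarily small. Thus $\lambda=0$.

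Finally, finitely supported $\lambda$ show that $k_T$ is positive definite, and $\lambda=P-Q$ shows that it is characteristic.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:IMQ}}]
Let $N$ be the standard normal distribution on $\bbR$. Since $(1+r^2)^{-1/2}=\int e^{-s^2r^2/2}\,dN(s)$, the kernel in question is $k=\int k_{sT}\,dN(s)$. The map $sT$ is admissible for $s\neq0$. For non-zero $\lambda\in\mathcal{M}(\calX)$, Fubini's theorem and Theorem \ref{thm:main} therefore give
\[
\iint k\,d\lambda\,d\lambda=\int\Big(\iint k_{sT}\,d\lambda\,d\lambda\Big)dN(s)>0.\qedhere
\]
\end{proof}

\end{document}
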